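# Can Graph Neural Networks See Cycles When Nodes Have Identifiers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unique node identifiers are often said to make graph neural networks (GNNs) universal. Indeed, with arbitrary real functions as layers, a GNN can express every strongly local query in a way that does not depend on the identifiers. We show that this fails for message passing built from any of the usual operations, even in exact real arithmetic. Our main theorem covers every aggregation and update rule definable in an o-minimal structure, with identifiers from any infinite set. It also covers every piecewise smooth rule, with real identifiers. Such GNNs can invariantly detect a connected subgraph if and only if it is a tree. Identifiers add no homomorphism-closed query, and detecting triangles at degree $\Delta$ takes total dimension $\Theta(\Delta)$. On graphs of bounded degree, we characterize exactly what continuous sum-aggregation GNNs express. Finally, a single max-aggregation GNN invariantly expresses a query beyond every level of the Weisfeiler–Leman hierarchy. This answers a question of Soeteman, Benedikt, Grohe and ten Cate.

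## 1 Introduction

A message-passing GNN repeatedly updates a vector at each node from the vectors at its neighbors. Without further input, it distinguishes no more than color refinement does [22, 31], and its logical expressiveness is tied to graded modal logic [7]. In particular, it cannot tell whether a node lies on a triangle. The standard remedy is to give each node an identifier, or *key*. On graphs of bounded size, this makes GNNs universal [2, 20].

Soeteman, Benedikt, Grohe and ten Cate [26] ask what one fixed GNN can do on all graphs if its answers must not depend on the keys. They prove that such *key-invariant* GNNs with sum aggregation express all strongly local queries. Their proof uses a Hamel basis to pack arbitrarily many keys into one real number. For continuous GNNs they find an obstruction based on coverings, but a single step function removes it, and it does not exclude the query "this node lies on no triangle". This leaves the following question:

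> (∗) *How much of the universality provided by identifiers survives when the layers are functions that one can actually write down?*

Earlier lower bounds restrict how much a number can carry. Loukas [20] counts bits and transfers results from distributed computing, where triangle detection has been studied in depth [1, 6, 14]. Bit counting also applies to semilinear GNNs with sum or max aggregation, run on the keys $1,\dots,n$. It does not apply once an exponential or a sigmoid is evaluated exactly: the one number $\sum_w e^{\mathrm{key}(w)}$ determines an entire set of integer keys. Nerem et al. [24] prove that GNNs with random features are not universal across graph sizes, assuming a Lipschitz bound independent of the graph. That assumption excludes step functions and plain sum aggregation at unbounded degree. We assume no bound on precision and no Lipschitz bound.

### Contributions

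Call the sum of a GNN's layer dimensions its *capacity*. Our main result, Theorem 3.2, applies to any o-minimal or piecewise smooth GNN of capacity $D$. It says that every graph $B$ has a set of at most $D\cdot|V(B)|$ edges such that, once these edges are unravelled, the GNN cannot invariantly detect any of the remaining cycles. Table 1 shows that the hypotheses cannot simply be dropped.

| Update functions | Real keys | Integer keys |
|---|---|---|
| o-minimal | **no** (Thm. 3.2(a)) | **no** (Thm. 3.2(a)) |
| piecewise smooth | **no** (Thm. 3.2(b)) | yes (Section 6.2) |
| arbitrary | yes [26] | yes [26] |

*Table 1. Can a key-invariant GNN decide whether a node lies on a triangle?*

The main theorem and the complementary results give the following picture.

- **A dichotomy.** These GNNs detect a connected subgraph exactly when it is a tree. For trees, sums and polynomials suffice (Theorem 3.4).
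- **A collapse.** For homomorphism-closed queries, such as unions of conjunctive queries, keys add nothing (Theorem 3.5).
- **A tight bound.** The capacity needed to detect triangles at degree $\Delta$ lies between $(\Delta-1)/4$ and $\Delta+2$ (Corollary 3.3).
- **An exact characterization.** At bounded degree, the covering obstruction of [26] is the only one for continuous sum-aggregation GNNs (Theorem 5.2). At unbounded degree it is not (Corollary 5.4).
- **Power beyond logic.** Key-invariant max-aggregation GNNs are not contained in first-order logic, nor even in infinitary counting logic with finitely many variables (Theorem 4.2). The first-order case was posed as an open problem in [26].

### Outline

Section 2 fixes the model. Section 3 presents the main theorem and its applications. Sections 4 and 5 treat max and sum aggregation, and Section 6 considers variants. The proofs are in the appendices.

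## 2 Preliminaries

### 2.1 Data model

We follow [26]. Graphs are simple and undirected, with node labels in $\{0,1\}^\Pi$ for a finite set $\Pi$. They are finite, except for the unravellings and assemblies defined later. A *node query* is an isomorphism-closed class of pointed graphs $G^u$. We write $G^u{\restriction}r$ for the subgraph induced by the nodes within distance $r$ of $u$. A query is *strongly local* if, for some $r$, membership depends only on $G^u{\restriction}r$. It is *CR-invariant* if membership depends only on the colors that color refinement gives to $u$.

Homomorphisms preserve labels and distinguished nodes. A *covering* is a homomorphism that is bijective on each neighborhood. For connected $F^u$, the query $\mathrm{Sub}(F^u)$ consists of the pointed graphs into which $F^u$ has an injective homomorphism. The query $\mathcal Q_\triangle$ says that the distinguished node lies on a triangle.

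The *blow-up* $G[m]$ replaces each node by $m$ equally labeled copies and each edge by a complete bipartite graph. In $G[m]^u$, one copy of $u$ is distinguished.

### 2.2 GNNs

We allow general aggregation. A *GNN* with $L\ge1$ layers starts from $h_0(v)=(\mathrm{lab}(v),\mathrm{key}(v))\in\mathbb R^{d_0}$ and computes
$$h_t(v)=\Phi_{t,n}\big(h_{t-1}(v);\,h_{t-1}(w_1),\dots,h_{t-1}(w_n)\big)\in\mathbb R^{d_t}.$$
Here $w_1,\dots,w_n$ are the neighbors of $v$, and the *update function* $\Phi_{t,n}$ is symmetric in its last $n$ arguments. It may depend on $n$ in any way. We require $d_L=1$. The *verdict* at $u$ is "accept" if $h_L(u)>0$ and "reject" otherwise. The *capacity* is $D=d_1+\dots+d_L$.

In a *LocalSum* or *LocalMax* GNN, each update applies a combination function $\mathrm{com}_t$ to the node's own vector and the coordinate-wise sum or maximum of its neighbors' vectors. We put $\max\emptyset=0$.

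For $S\subseteq\mathbb R$, an *$S$-keying* is an injective map from the nodes to $S$. A GNN is *key-invariant over $S$* if its verdict on each pointed graph is the same for all $S$-keyings. It then *expresses* the query consisting of the accepted graphs. By default $S=\mathbb R$. A *key-oblivious* GNN ignores the keys.

### 2.3 Classes of update functions

A GNN is *o-minimal* if all its update functions are definable in one o-minimal expansion of the real field. By [27, 30], this covers all finite compositions of arithmetic with real constants, comparisons, $\exp$, $\log$ and the Gaussian error function. It therefore includes ReLU, sigmoid, GELU and step activations, normalization, and aggregation by sum, mean, max, sorting or softmax attention.

A function on $\mathbb R^n$ is *piecewise continuous* if $\mathbb R^n$ is a countable union of closed sets on each of which it is continuous. It is *piecewise smooth* if, moreover, on each of these sets it agrees with a $C^1$ function defined on a neighborhood of the set. Examples include all $C^1$ functions, the operations above, and the floor function. Total Blum–Shub–Smale computable functions are examples too, since each computation path defines a locally closed set on which the output is rational. A GNN is *piecewise smooth* if all its update functions are.

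We call a key-invariant GNN *tame* if it is o-minimal and key-invariant over some infinite set, or piecewise smooth and key-invariant over $\mathbb R$.

## 3 GNNs with General Aggregation

### 3.1 Invisible cycles

**Definition 3.1 (Partial unravelling).** Let $F$ be a connected subgraph of $B$. The nodes of $B\langle F\rangle$ are the non-backtracking walks in $B$ that start in $F$ and whose first edge, if any, is not in $F$. The walks of length zero are joined as in $F$, and every walk is joined to its one-step extensions. A walk carries the label of its endpoint.

Thus $B\langle F\rangle$ is $F$ with trees attached, and it covers $B$. For a single node $u$, the graph $B\langle u\rangle$ is the universal covering tree. For example, let $B$ be the complete graph $K_{\Delta+1}$ and $F$ a triangle. Then $B\langle F\rangle$ is $\Delta$-regular with exactly one cycle, and $B\langle u\rangle$ is the $\Delta$-regular tree.

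**Theorem 3.2.** *Let $\mathcal G$ be a GNN with $L$ layers and capacity $D$. Suppose that*

- *(a) $\mathcal G$ is o-minimal and $S\subseteq\mathbb R$ is infinite, or*
- *(b) $\mathcal G$ is piecewise smooth and $S=\mathbb R$.*

*For every graph $B$ there are a set $M\subseteq E(B)$ with $|M|\le D\cdot|V(B)|$ and verdicts $b_u$, $u\in V(B)$, with the following property. For every connected subgraph $F$ of $B-M$ and every $u\in V(F)$, there is an $S$-keying of $B\langle F\rangle^u{\restriction}L$ on which $\mathcal G$ returns $b_u$. In case (b), there is a nonempty open set of such keyings.*

The verdict $b_u$ does not depend on $F$. So a key-invariant $\mathcal G$ classifies $B\langle F\rangle^u$ exactly as it classifies the tree $B\langle u\rangle^u$.

The proof goes through the layers in order. After layer $t$, we maintain that nodes joined by surviving edges have independent states. The next layer adds at most $d_{t+1}$ dimensions to a node's state, and at most $d_{t+1}$ neighbors account for them. We unravel the edges to those neighbors. The node then has private copies of them, which mask what its other neighbors send. This restores independence.

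In case (b), dimension means the rank of a derivative, as in Abelson's two-party bounds [3]. In case (a), the keys may be integers and cannot be perturbed. We use rapidly growing keys instead, and count orders of magnitude. The use of coverings goes back to Angluin [5], and the use of indiscernible keys is in the spirit of [8].

### 3.2 Applications

The first application is quantitative.

**Corollary 3.3.** *Under hypothesis (a) or (b), a GNN that decides $\mathcal Q_\triangle$ on all $S$-keyed graphs of degree at most $\Delta$ has capacity at least $(\Delta-1)/4$. A semilinear GNN of capacity $\Delta+2$ suffices.*

The second classifies all connected subgraph queries.

**Theorem 3.4.** *For a connected pointed graph $F^u$, the following are equivalent:*

1. *$F$ is a tree;*
2. *$\mathrm{Sub}(F^u)$ is expressed by a key-invariant LocalSum GNN with polynomial combination functions;*
3. *$\mathrm{Sub}(F^u)$ is expressed by a tame key-invariant GNN.*

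Keys are needed in (2). The path on four nodes occurs in the 6-cycle but not in the triangle, and color refinement does not distinguish these graphs. The third application shows that this advantage disappears when nodes of the pattern may be identified.

**Theorem 3.5.** *For a node query $\mathcal Q$ closed under homomorphisms, the following are equivalent:*

1. *$\mathcal Q$ is expressed by a tame key-invariant GNN;*
2. *there are finitely many pointed trees such that $G^u\in\mathcal Q$ iff one of them maps homomorphically to $G^u$;*
3. *$\mathcal Q$ is expressed by a key-oblivious LocalMax GNN with ReLU networks as combination functions.*

## 4 Local Max GNNs

### 4.1 Arbitrary combination functions

With max aggregation, no regularity assumption is needed. A Ramsey argument in the style of Naor and Stockmeyer [23] gives the following.

**Proposition 4.1.** *Every query expressed by a LocalMax GNN that is key-invariant over an infinite set is expressed by a key-invariant GNN with semilinear update functions.*

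The new GNN uses general aggregation. It is tame, so the limitations in Theorems 3.4 and 3.5 apply to all LocalMax GNNs.

### 4.2 Beyond first-order logic

Key-invariant LocalMax GNNs are contained in order-invariant first-order logic [26]. Since they miss triangles, one might expect the order to be dispensable. It is not. Let $C^k_{\infty\omega}$ be infinitary logic with counting quantifiers and $k$ variables.

**Theorem 4.2.** *For a suitable finite $\Pi$, there is a key-invariant LocalMax GNN whose query is not definable in $C^k_{\infty\omega}$ for any $k$. Its combination functions are feedforward networks with ReLU and sigmoid activations.*

The query is therefore outside first-order logic, fixed-point logic with counting, and every level of the Weisfeiler–Leman hierarchy. Nerem et al. [24] beat each level with a separate randomized network. Here one network beats all levels, and it is invariant on every input.

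We use the graphs of Cai, Fürer and Immerman [9]. The keys select one node from each of their edge pairs, and the parity of the resulting twists does not depend on the selection. Max aggregation cannot compute a parity, so the input includes a table of all bit strings with their parities. This padding recalls Gurevich's use of a power set to separate order-invariant from plain first-order logic (see [19]). The main work is to let the GNN verify the table.

## 5 Local Sum GNNs

### 5.1 Polynomial combination functions

A *tree pattern* is a pointed tree $T$ together with a set $I$ of pairs of its nodes. A pointed graph *matches* it if there is a homomorphism $h$ from $T$ to the graph with $h(i)\ne h(j)$ for all $(i,j)\in I$.

**Proposition 5.1.** *For every tree pattern, the graphs that match it form a query expressed by a key-invariant LocalSum GNN with polynomial combination functions.*

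Such patterns are known to be easy for centralized algorithms [4, 25]. Trees can also be detected by distributed algorithms [17] and by randomized GNNs [24]. Our construction makes no errors and works for every keying. At bounded degree, tree patterns with degree tests account for everything that continuous LocalSum GNNs can express.

**Theorem 5.2.** *Restrict attention to graphs of degree at most $\Delta$. The following are equivalent:*

1. *$\mathcal Q$ is expressed by a key-invariant LocalSum GNN with continuous combination functions;*
2. *the same holds with polynomial combination functions;*
3. *$\mathcal Q$ is strongly local, and every graph that covers a member of $\mathcal Q$ is in $\mathcal Q$.*

*With polynomials and the step function, exactly the strongly local queries are expressible.*

The implication from (1) to (3) is due to [26, §5.1].

### 5.2 Piecewise continuous combination functions

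Theorem 3.2 does not cover continuous functions that are nowhere differentiable. For sum aggregation, a topological argument does.

**Theorem 5.3.** *Let $\mathcal G$ be a key-invariant LocalSum GNN with piecewise continuous combination functions, and let $m=\prod_{t<L}(d_t+1)!$. If color refinement does not distinguish $G^u$ and $H^v$, then $\mathcal G$ classifies $G[m]^u$ and $H[m]^v$ alike.*

**Corollary 5.4.** *Suppose that $\mathcal Q$ is invariant under blow-ups, as is every first-order query without equality. If a GNN as in Theorem 5.3 expresses $\mathcal Q$, then so does a key-oblivious LocalSum GNN.*

In particular, neither $\mathcal Q_\triangle$ nor its complement is expressible in this way. The complement satisfies condition (3) of Theorem 5.2, so the degree bound there is necessary.

## 6 Further Aspects

### 6.1 Random keys

Theorem 3.2(b) produces open sets of keyings. By composing with a diffeomorphism, we can place these keys in any given open interval. Hence a piecewise smooth GNN with independent uniform or Gaussian keys cannot decide $\mathcal Q_\triangle$ with probability one on every graph. The error probability we obtain may be very small, and we make no claim about GNNs with bounded error.

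### 6.2 Restricted key spaces

One cannot combine the functions of case (b) with the key spaces of case (a). With integer keys, each node can encode everything it has learned in one integer (compare [26, §6.4]). The update functions that do this can be set to zero off the integer points, so they are piecewise smooth. They express every strongly local query.

### 6.3 Global aggregation

The proof of Theorem 5.3 allows a global sum in every layer, provided we compare a $q$-fold cover of $G$ with $q$ disjoint copies of $G$. The 6-cycle is a double cover of the triangle. So global sums do not enable piecewise continuous LocalSum GNNs to express $\mathcal Q_\triangle$ or its complement.

## 7 Conclusion

The universality provided by identifiers survives at bounded degree. At unbounded degree it fails for all o-minimal architectures, with any infinite key space: they detect trees, and no other connected subgraph. Even so, keys yield invariant queries beyond the whole Weisfeiler–Leman hierarchy.

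We have not characterized all key-invariant queries on unrestricted graphs. The following questions also remain open.

- Does Theorem 3.4 extend to general aggregation that is merely continuous?
- Does it extend to GNNs that keep states on edges?
- Can a fixed GNN with standard activations, exact arithmetic and random keys detect triangles with bounded error?

## A Preliminaries to the Appendix

A *valuation* assigns numbers to nodes, not necessarily injectively. The *history* of a node is $H_t(v)=(h_0(v),\dots,h_t(v))$.

**Lemma A.1.** *Piecewise smooth functions are closed under tupling and composition. If $f$ is piecewise smooth on $\mathbb R^n$ and $P\subseteq\mathbb R^n$ is a $C^1$ submanifold, then $f|_P$ is $C^1$ and of locally constant rank on a dense open subset of $P$.*

*Piecewise continuous functions have the same closure properties. Their restriction to a nonempty compact set is continuous on some nonempty relatively open subset.*

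*Proof.* Let $A_i$ and $A'_j$ be the pieces for $f$ and $g$. The closed sets $A_i\cap A'_j$ serve for $(f,g)$, and the closed sets $A_i\cap f^{-1}(A'_j)$ serve for $g\circ f$.

If $P$ is a manifold or a compact set, then by Baire's theorem the relative interiors of the sets $A_i\cap P$ have dense union in $P$. Finally, the rank of a $C^1$ map is lower semicontinuous and takes finitely many values. It is therefore locally constant on a dense open set. ∎

## B Proofs for Section 3

### B.1 Assemblies

Fix $\mathcal G$ and $B$, and put $V=V(B)$. For $E\subseteq E(B)$ and $v\in V$, let $N_E(v)$ be the set of neighbors of $v$ along $E$. Let $T_E(v)$ be the tree of non-backtracking walks from $v$ whose first edge, if any, is not in $E$.

An *$E$-assembly* is built as follows. Take a countable graph $Z$, the *core*, with a map to $V$. Every node over $v$ must have exactly one neighbor over each $w\in N_E(v)$, and no other neighbors. At each core node over $v$, attach a fresh copy of $T_E(v)$ by its root.

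Splitting each walk after its longest prefix of $E$-edges gives two facts.

- **(F1)** Let $E'\subseteq E$. Then $T_{E'}(v)$ consists of the subtree $Z_v$ of walks using only $E$-edges, with a copy of $T_E(w)$ attached at each such walk ending in $w$. Hence every $E'$-assembly is an $E$-assembly with a larger core.
- **(F2)** If all edges of $F$ lie in $E$, then $B\langle F\rangle$ is an $E$-assembly whose core contains $F$.

A family of valuations $\xi_v$ of the trees $T_E(v)$ thus *lifts* to every $E$-assembly and to every $T_{E'}(v)$.

Suppose $T_E(v)$ has valuation $x$, and its root has additional neighbors $w\in N_E(v)$ that report histories $y_w$ up to layer $t$. Write $R^v_t(x,y)$ for the resulting history $H_t$ of the root. For $t<L$, write $R^{v,+}_t(x,y)$ for its history $H_{t+1}$. These maps are compositions of update functions. They read $x$ only at depth at most $L$, so they have finitely many arguments.

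The first $j+1$ entries of $R^v_t(x,y)$ use only the first $j$ entries of the histories $y_w$. This gives a third fact.

- **(F3)** In an assembly, the histories $H_t(z)$ of the core nodes are the unique solution of the equations
$$y_z=R^v_t\big(x_z,(y_{z'})_{z'\sim z}\big)\qquad(z\text{ over }v).$$
Here $x_z$ is the valuation of the tree at $z$, and $z'$ ranges over core neighbors. Iterating the equations $t+1$ times from any starting point reaches the solution. The same holds if some core neighbors are replaced by prescribed histories.

In both cases of Theorem 3.2 we construct $E(B)=E_0\supseteq\dots\supseteq E_L$ with $|E_t\setminus E_{t+1}|\le d_{t+1}|V|$, and put $M=E_0\setminus E_L$.

### B.2 Proof of Theorem 3.2(b): piecewise smooth GNNs

At stage $t$, let $N(v)=N_{E_t}(v)$. Let $X_v$ be the space of valuations of the part of $T_{E_t}(v)$ of depth at most $L$. For each $v$ we maintain a valuation $\xi_v$ of $T_{E_t}(v)$, an embedded $C^1$ manifold $Y_v$ of histories up to layer $t$, and a point $\eta_v\in Y_v$.

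Put $P_v=X_v\times\prod_{w\in N(v)}Y_w$, with base point $(\xi_v,(\eta_w)_w)$. We require:

1. $R^v_t$ sends the base point to $\eta_v$.
2. Near the base point, $R^v_t|_{P_v}$ is $C^1$ and takes values in $Y_v$.
3. At the base point, its partial derivative along $X_v$ maps onto the tangent space of $Y_v$.

Condition (3) says that a node can use its own tree to compensate for small changes in what its core neighbors report. For $t=0$, take $Y_v=\{\mathrm{lab}(v)\}\times\mathbb R$ and any $\xi_v$.

Starting the iteration of (F3) at the points $\eta_v$, conditions (1) and (2) give the following.

> **(S)** For a core node $z$ over $v$, the history $H_t(z)$ is a $C^1$ function into $Y_v$ of finitely many values, near the lift of $\xi$. At the lift it equals $\eta_v$. This remains true, jointly in all arguments, if some neighbors report prescribed histories in $Y_w$ near $\eta_w$.

**Moving the base point.** Let $\Omega$ be the set of solutions $(x_v,y_v)_{v\in V}\in\prod_v(X_v\times Y_v)$ of
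$$y_v=R^v_t\big(x_v,(y_w)_{w\in N(v)}\big)\qquad(v\in V)$$
in a small open neighborhood of $(\xi,\eta)$. Conditions (2) and (3) are open, so any point of $\Omega$ can serve as the base point.

The projection $\Omega\to P_v$ is an open map. To see this, start from any point of $\Omega$ and change $x_v$ and the $y_w$, $w\in N(v)$, slightly. Recompute $y_v$ from its equation and keep all other histories. For each $v'\ne v$, condition (3) and the implicit function theorem restore the equation at $v'$ by a small change of $x_{v'}$.

The preimage of a dense open subset of $P_v$ is therefore dense and open in $\Omega$. By Lemma A.1, we can choose the base point so that, for all $v$ at once, $R^{v,+}_t|_{P_v}$ is $C^1$ and of constant rank near it.

**Choosing the edges.** By the constant rank theorem, $R^{v,+}_t$ maps a neighborhood of the base point submersively onto a manifold $Y_v^+$. Let $\eta_v^+$ be the image of the base point.

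Let $\pi$ delete the last entry of a history. Then $\pi\circ R^{v,+}_t=R^v_t$. So $Y_v^+\subseteq Y_v\times\mathbb R^{d_{t+1}}$, and
$$\dim Y_v^+\le\dim Y_v+d_{t+1}.$$
By (3), the derivative of $R^{v,+}_t$ along $X_v$ already has rank at least $\dim Y_v$. Add factors $Y_w$ one at a time, each chosen to increase the rank. After at most $d_{t+1}$ steps, the derivative maps onto the tangent space of $Y_v^+$.

Obtain $E_{t+1}$ by deleting the corresponding edges $vw$, for all $v$. Put $J_v=N(v)\setminus N_{E_{t+1}}(v)$. The derivative of $R^{v,+}_t$ along $X_v\times\prod_{w\in J_v}Y_w$ is then onto.

**Restoring the conditions.** Let $\xi^+_v$ be the lift of $\xi$ to $T_{E_{t+1}}(v)$. We check (1)–(3) for $\xi_v^+$, $Y_v^+$ and $\eta_v^+$.

By (F1), the new map $R^v_{t+1}$ is $R^{v,+}_t$ applied to the following arguments:

- the valuation of the copy of $T_{E_t}(v)$ at the root;
- the histories $H_t$ of the root's children in $Z_v$, one for each $w\in J_v$;
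- the truncations $\pi(y_w)\in Y_w$ of the reported histories $y_w\in Y^+_w$, for $w\in N_{E_{t+1}}(v)$.

By (S), these depend in a $C^1$ way on the new arguments, lie in $P_v$, and take their base values at the new base point. This proves (1) and (2).

For (3), hold the reported histories at $\eta_w^+$, and let $y\in Y_v^+$ be near $\eta_v^+$. By the choice of $J_v$, there are $C^1$ functions $x(y)\in X_v$ and $y_w(y)\in Y_w$, $w\in J_v$, that pass through the base point and on which $R^{v,+}_t$ takes the value $y$.

Prescribe histories up to layer $t$ on $Z_v$: the history $\pi(y)$ at the root, $y_w(y)$ at its child over $w$, and the base history at every other node. Give the tree at the root the valuation $x(y)$, so that the equation of (F3) holds at the root. At every other node of $Z_v$, use (3) at stage $t$ to choose a valuation of its tree that makes its equation hold. These choices are $C^1$ in $y$ and pass through the base point. Only nodes of depth at most two need adjustment.

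By (F3), the prescribed histories are the actual ones, so the root has $H_{t+1}=y$. We have found a $C^1$ right inverse of the new map through the base point, using valuations alone. This proves (3).

**Conclusion.** At stage $L$, the map $\Omega\to Y_v$ is open, since it is the projection to $P_v$ followed by a submersion. The accepting histories form an open subset of $Y_v$, whose boundary is nowhere dense. After moving the base point once more, the verdict is therefore constant near each $\eta_v$. Call it $b_v$.

By (F2) and (S), all valuations of $B\langle F\rangle^u{\restriction}L$ near the lift of $\xi$ yield the verdict $b_u$. The injective ones among them form a nonempty open set. ∎

### B.3 Orders of magnitude in o-minimal structures

Let $\mathcal R$ be an o-minimal expansion of the real field with a constant for every real. Let $\mathcal M$ be a sufficiently saturated elementary extension. Write $\langle a\rangle$ for the definable closure of a tuple $a$, and $K\langle a\rangle$ for the definable closure of $K$ and $a$. These are elementary substructures. Definable closure has the exchange property and so defines a rank. See [11] for background.

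Call $a\in\mathcal M$ *large* if it exceeds every real, and let $O(a)$ be the convex hull of $\langle a\rangle$. Every definable unary function is eventually bounded in absolute value by an increasing one. So for large $a$ and $b$, we have $O(b)\subseteq O(a)$ whenever $b\in O(a)$.

We say that $a$ and $b$ have the same *level* if $O(a)=O(b)$; compare [29]. Levels are convex and linearly ordered. We write $a\ll b$ if $b>O(a)$.

We use two published results. Let $K\preceq\mathcal M$.

- **(O1)** *For every definable $f(p,t)$ there are definable $\psi$ and $\rho$ with $|f(p,t)|<\psi(t)$ whenever $t>\rho(p)$* [13, §4, uniform bounds on growth]. Consequently, $b>K$ implies $K\langle b\rangle\subseteq O(b)$.
- **(O2)** *For large $c$, there is $K_0\preceq K$ inside $O(c)$ such that every element of $K\cap O(c)$ is infinitesimally close, relative to $K_0$, to an element of $K_0$, its standard part.* This is [12, §2], applied to the $T$-convex subring $K\cap O(c)$. *Moreover, every $K$-definable relation has a $K_0$-definable trace on $K_0$* [21].

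**Lemma B.1.** *For $K\preceq\mathcal M$ and $x\in\mathcal M$, the structure $K\langle x\rangle$ meets at most one level that $K$ does not meet.*

*Proof.* Suppose that $b\ll c$ are in $K\langle x\rangle$ and that $K$ meets neither of their levels. By exchange, $b=f(c)$ for a $K$-definable function $f$.

Take $K_0$ from (O2). It is cofinal in $K\cap O(c)=\{k\in K:|k|<c\}$. By o-minimality, a $K$-definable set therefore contains $c$ iff it contains all sufficiently large elements of $K_0$.

In particular, $0<f(y)<y$ for all sufficiently large $y\in K_0$. Let $g(y)$ be the standard part of $f(y)$. Since $g(y)=\sup\{z\in K_0:z<f(y)\}$, the function $g$ is $K_0$-definable by (O2). The inequality $|f(y)-g(y)|<1$ transfers to $c$, so $|b-g(c)|<1$.

If $g$ had a limit in $K_0$ at $+\infty$, then $b$ would be within distance 2 of that limit, and $K$ would meet its level. So $g$ tends to $+\infty$ and is eventually strictly increasing. Then $g(c)>K_0$, and (O1) gives
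$$c\in K_0\langle g(c)\rangle\subseteq O(g(c))=O(b).$$
This contradicts $b\ll c$. ∎

Call a tuple *spread* if its entries are large and have distinct levels.

**Lemma B.2.** *A spread tuple $a$ is independent, and its type depends only on the order of its entries. If $h$ is a tuple from $\langle a\rangle$, then $\langle h\rangle=\langle c\rangle$ for a spread tuple $c$. The levels of $c$ are exactly those met by $\langle h\rangle$, and they are among the levels of $a$.*

*Proof.* Let $a_1\ll\dots\ll a_n$. Induction using (O1) gives $\langle a_1,\dots,a_i\rangle\subseteq O(a_i)<a_{i+1}$. So each entry realizes the type of $+\infty$ over the earlier ones. This proves the first sentence.

By Lemma B.1, a structure generated by $k$ elements meets at most $k$ levels. In particular, $\langle a\rangle$ meets only the $n$ levels of $a$.

Let $h$ have rank $k$. Then $\langle a\rangle$ is generated over $\langle h\rangle$ by $n-k$ elements. By Lemma B.1, $\langle h\rangle$ meets at least $k$ levels, hence exactly $k$. Pick one element of $\langle h\rangle$ from each. These $k$ elements are independent, so they generate $\langle h\rangle$. ∎

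### B.4 Proof of Theorem 3.2(a): o-minimal GNNs

Let $\mathcal R$ define the update functions, so that $\mathcal G$ can be run on keys from $\mathcal M$. By saturation, there is a strictly increasing family of levels $(\lambda_s)_{s\in\mathbb R}$.

Suppose we are given real valuations $\xi_v$ of the trees $T_E(v)$, with lift $\xi$. Call an $\mathcal M$-keying of an $E$-assembly *$\delta$-close* if the key at each node $n$ has level $\lambda_{s(n)}$, where $s$ is injective and $|s(n)-\xi(n)|<\delta$. Such keyings exist for every $\delta>0$.

At stage $t$ we maintain valuations $\xi_v$ of $T_{E_t}(v)$, a number $\delta>0$, finite lists $W_v$ of distinct nodes of $T_{E_t}(v)$, and definable maps $f_v$. We require the following.

> **(I)** Take any $\delta$-close keying of any $E_t$-assembly, and any core node $z$ over $v$. Then $H_t(z)=f_v(c_z)$ for a tuple $c_z$ from $\langle H_t(z)\rangle$. The entries of $c_z$ have the levels of the keys on the copy of $W_v$ at $z$, and their order depends only on $v$.

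For $t=0$, let $W_v$ consist of the root and let $c_z$ be its key.

**The inductive step.** Let $U_v$ consist of $W_v$ and the nodes of $T_{E_t}(v)$ of depth at most $L$. Change finitely many values of the $\xi_v$, each by less than $\delta/2$, so that all values on the disjoint union of the $U_v$ are distinct. Replace $\delta$ by a number below $\delta/2$ and below half the smallest gap between these values. This preserves (I).

For a core node $z$ over $v$, let $a_z$ list the keys on the copy of $U_v$ at $z$, followed by the tuples $c_{z'}$ of its core neighbors, in a fixed order of $N_{E_t}(v)$. Each entry has the level of the key at a specific node, and these nodes are distinct. So $a_z$ is spread.

By the choice of $\delta$, the order of the entries of $a_z$ depends only on $v$. By Lemma B.2, so does its type. Moreover, $H_{t+1}(z)$ is a definable function of $a_z$, obtained from $R^{v,+}_t$ and the maps $f_w$. This function also depends only on $v$.

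Apply Lemma B.2 to $H_{t+1}(z)$ for one choice of assembly, keying and $z$. We get $H_{t+1}(z)=f_v^+(c_z^+)$, where $c_z^+$ generates $\langle H_{t+1}(z)\rangle$ and has the levels of the entries of $a_z$ at some list of positions $J_v$. Tuples of the same type generate isomorphic structures, and isomorphisms preserve equality of levels. So the same $f_v^+$ and $J_v$ work for all choices.

The structure $\langle H_{t+1}(z)\rangle$ is generated over $\langle c_z\rangle$ by $d_{t+1}$ elements. By Lemma B.1, it meets at most $d_{t+1}$ levels other than those of $c_z$. The levels of $c_z$ come from $U_v$. Hence at most $d_{t+1}$ positions in $J_v$ belong to neighbors. Obtain $E_{t+1}$ by deleting the edges to these neighbors, for all $v$.

Each position in $J_v$ now refers to a node of $T_{E_t}(v)$, or to a node in a copy of $T_{E_t}(w)$ behind a deleted edge $vw$. By (F1), these nodes form a list $W_v^+$ in $T_{E_{t+1}}(v)$. Lift the valuations to the new trees. A $\delta$-close keying of an $E_{t+1}$-assembly is also $\delta$-close when we view the graph as an $E_t$-assembly. So (I) holds at stage $t+1$.

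**Conclusion.** At stage $L$, the type of $c_z$ depends only on $v$. So does the verdict at $z$, which we call $b_v$. By (F2), the finite graph $B\langle F\rangle^u{\restriction}L$ has a keying $x_1\ll\dots\ll x_n$ in $\mathcal M$ with verdict $b_u$.

Let the formula $\varphi(x_1,\dots,x_n)$ express that this is the verdict. Each $x_i$ exceeds the definable closure of the earlier keys. By o-minimality, the following sentence therefore holds in $\mathcal M$, and hence in $\mathcal R$:

> for all sufficiently large $x_1$, for all sufficiently large $x_2$, …, for all sufficiently large $x_n$: $\varphi(x_1,\dots,x_n)$.

If $S$ is unbounded above, choose $x_1<\dots<x_n$ in $S$ one after another.

Otherwise $S$ is unbounded below or has an accumulation point $p$. Then one of the maps $\theta(x)=-x$ and $\theta(x)=p\pm1/x$ sends an unbounded set of positive reals injectively into $S$. Apply the argument to $\mathcal G$ with $\theta$ absorbed into its first layer. This leaves the capacity unchanged. ∎

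### B.5 Proofs of the applications

*Proof of Corollary 3.3.* Take $B=K_{\Delta+1}$ with uniform labels. If $D<(\Delta-1)/4$, then $B-M$ has at least
$$(\Delta+1)(\Delta/2-D)>(\Delta+1)^2/4$$
edges. By Mantel's theorem it contains a triangle $F$. For $u\in V(F)$, the graphs $B\langle F\rangle^u{\restriction}L$ and $B\langle u\rangle^u{\restriction}L$ have degree at most $\Delta$ and receive the same verdict on suitable keyings. Only the first is in $\mathcal Q_\triangle$.

For the upper bound, let each node first output its key and the sorted list of its neighbors' keys, padded to length $\Delta$ with its own key. In the second layer, a node accepts iff it has two distinct neighbors of which one lists the key of the other. ∎

Both remaining proofs use the following observation. Let $F$ be connected, let $m>D|V(F)|$, and apply Theorem 3.2 to $B=F[m]$. Choose one copy of each node of $F$ uniformly and independently. The expected number of edges of $M$ among the chosen nodes is $|M|/m^2\le D|V(F)|/m<1$. So $B-M$ contains a copy $F'$ of $F$. If $u'$ is the chosen copy of $u$, then a tame key-invariant GNN of capacity $D$ classifies $B\langle F'\rangle^{u'}{\restriction}r$ and $B\langle u'\rangle^{u'}{\restriction}L$ alike, for every $r\ge L$.

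*Proof of Theorem 3.4.* Proposition 5.1 gives (1)⇒(2), and (2)⇒(3) is immediate. Assume (3). For large $r$, the first graph in the observation is in $\mathrm{Sub}(F^u)$. Hence so is the second, which is a tree. So $F$ is a tree. ∎

*Proof of Theorem 3.5.* Assume (1), let $G^u\in\mathcal Q$, and let $F$ be the component of $u$. By locality, $F^u\in\mathcal Q$. For large $r$, the first graph in the observation is in $\mathcal Q$ by closure under homomorphisms. Hence so is the second. That graph is a tree of depth at most $L$ which maps homomorphically to $G^u$. By induction on $L$, there are only finitely many such trees up to homomorphic equivalence. This gives (2).

For (2)⇒(3), test each tree from the leaves upward with 0/1 features. Conjunction is a minimum, disjunction is a maximum, and "some neighbor" is max aggregation. Finally, (3)⇒(1) is immediate. ∎

## C Proofs for Section 4

### C.1 Proof of Proposition 4.1

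A *0-record* is a label together with a key. A *$(t+1)$-record* is a $t$-record $\rho$, either alone or followed by $t$-records $\rho_1,\dots,\rho_{d_t}$. Each record has a *value*. A 0-record is its own value, and
$$\mathrm{val}(\rho;\rho_1,\dots,\rho_{d_t})=\mathrm{com}_{t+1}\big(\mathrm{val}(\rho),(\mathrm{val}(\rho_i)_i)_{i\le d_t}\big).$$
If $\rho$ stands alone, the second argument is the zero vector.

A node can simulate the given GNN by maintaining a record. For each $i$, it appends a neighbor's record whose value has the largest $i$-th coordinate, breaking ties lexicographically.

A record consists of one of finitely many shapes and a tuple of keys of bounded length. By Ramsey's theorem, the key space has an infinite subset $A$ with the following property. For records with keys from $A$, the tests $\mathrm{val}(\rho)_i\le\mathrm{val}(\rho')_i$ and the final acceptance test depend only on the shapes and on the order and equalities among the keys involved.

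Now store records as vectors, and decide these tests by the same finite rules for arbitrary real keys. On inputs that do not encode records, return zero. The resulting update functions are symmetric and semilinear. On any keyed graph, the new GNN returns the verdict of the old one on an order-isomorphic $A$-keying. ∎

### C.2 Proof of Theorem 4.2

**Features.** Put $\kappa=\mathrm{sigmoid}(\mathrm{key})$. All features below take values in $[0,1]$. Conditions expressible in modal logic have exact 0/1 features.

A *walk type* $\omega$ is a finite union of finite sequences of steps and modal tests. For a feature $z$, let $\max_\omega z$ be its maximum over the endpoints of the $\omega$-walks from the current node, or 0 if there are none. It is computed by using max aggregation for a step, a minimum for a test, and a maximum for a union. Put $\min_\omega z=1-\max_\omega(1-z)$. Then
$$\mathrm{ReLU}(\max\nolimits_\omega\kappa-\min\nolimits_\omega\kappa)>0\iff\text{the }\omega\text{-walks have at least two endpoints.}\tag{†}$$

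**Encoding functions.** We encode structures with unary predicates and partial unary functions. There are labels "hub" and "element", a label for each predicate, and labels $f'$ and $f''$ for each function symbol $f$. For elements $x$ and $y$, we read a walk $x,a,b,y$ with $a$ labeled $f'$ and $b$ labeled $f''$ as $f(x)=y$.

Let $A$ be the set of elements adjacent to the distinguished node $u$. The first axiom is:

- **(A0)** The node $u$ is a hub, and it is the only hub within distance 5. Every element within distance 4 has a hub neighbor. Each $f$ is single-valued on $A$.

Under (A0), the set $A$ is closed under all functions and their converses. The remaining axioms concern the structure on $A$.

Its sorts are *cells*, *edges*, *literals* and *triples*. Cells carry bits $\mathrm{bit}$, $\mathrm{carry}$, $\mathrm{par}$ and $\mathrm{side}$. They have partial functions $\mathrm{left}$, $\mathrm{right}$, $\mathrm{up}$ and $\mathrm{down}$ to cells. A cell is *first*, *last*, *top* or *bottom* if the respective function is undefined. The other functions are total on their domains:

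- $\mathrm{row}$ maps cells to cells, and $\mathrm{col}$ maps cells to top cells;
- $\sigma_1,\sigma_2,\sigma_3$ map top cells to top cells, and $e_1,e_2,e_3$ map top cells to edges;
- $\mathrm{edge}$ maps literals to edges;
- $\mathrm{own}$ maps triples to top cells, and $g_1,g_2,g_3$ map triples to literals.

Call a top cell $v$ *proper* if each $e_i(v)$ has exactly two literals. We require the typing conditions above and the following axioms.

- **(A1)** The functions left and right are mutually inverse, and so are up and down. If $y=\mathrm{right}(x)$, then $x$ and $y$ agree on being top and on being bottom. If they are not bottom, then $\mathrm{right}(\mathrm{down}\,x)=\mathrm{down}\,y$. Exactly one cell is both top and first.
- **(A2)** $\mathrm{row}(x)$ is $x$ for first $x$, and $\mathrm{row}(\mathrm{left}\,x)$ otherwise. $\mathrm{col}(x)$ is $x$ for top $x$, and $\mathrm{col}(\mathrm{up}\,x)$ otherwise. The cells $x$ and $\mathrm{col}(x)$ agree on being first and on being last, and col commutes with right.
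- **(A3)** Top cells have bit 0 and bottom cells have bit 1. First cells have carry 1 and $\mathrm{par}=\mathrm{bit}$. Wherever the cells exist,
$$\begin{aligned}\mathrm{carry}(\mathrm{right}\,x)&=\mathrm{carry}(x)\cdot\mathrm{bit}(x),\\ \mathrm{par}(\mathrm{right}\,x)&=\mathrm{par}(x)\oplus\mathrm{bit}(\mathrm{right}\,x),\\ \mathrm{bit}(\mathrm{down}\,x)&=\mathrm{bit}(x)\oplus\mathrm{carry}(x).\end{aligned}$$
- **(A4)** Each $\sigma_i$ is an involution that flips the side bit, and $e_i\circ\sigma_i=e_i$. Also $\mathrm{edge}\circ g_i=e_i\circ\mathrm{own}$, and every top cell owns a triple.
- **(A5)** Every edge has at most two literals.
- **(A6)** Two triples with the same proper owner differ in an even number of $g_1,g_2,g_3$.

**The table.** Assume (A1)–(A3). Under right, the top cells form one path $v_1,\dots,v_n$ and possibly some cycles. Since down is injective and never returns a top cell, applying it repeatedly carries each of these to bottom cells.

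On a cycle whose bits are all 0, all carries are 0, so the bits below it are again all 0. The bottom bits are 1. Hence the top cells contain no cycle.

Below the path, (A3) implements a binary counter that runs from $0^n$ to $1^n$. So every bit string of length $n$ appears.

By (A2), every cell lies on a horizontal path that col maps bijectively onto $v_1,\dots,v_n$. These paths are exactly the fibers of row, and we call them *rows*. The last cell of a row stores the parity of its bits.

**The network.** Up to (A4), every requirement is a modal condition, an equation guarded by a modal condition, or a statement that a walk type has at most one endpoint. An equation fails iff the union of the walk types of its two sides has two endpoints. So, by (†), each requirement has a *violation feature* at $u$. Provided the earlier requirements hold, this feature is positive exactly when the requirement fails.

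For a literal $x$, let $\mathrm{hi}(x)$ be $\kappa(x)$ minus the least value of $\kappa$ on the literals of its edge. Let $\mathrm{lo}(x)$ be the greatest such value minus $\kappa(x)$. Then (A5) fails iff $\min(\mathrm{hi},\mathrm{lo})>0$ at some literal.

For $b\in\{0,1\}$ and a top cell $v$, put
$$\tau_b(v)=\max_{\mathrm{own}(q)=v}\ \ \max_{\substack{I\subseteq\{1,2,3\}\\|I|\equiv b\ (\mathrm{mod}\ 2)}}\ \min\Big(\{\mathrm{hi}(g_iq):i\in I\}\cup\{\mathrm{lo}(g_iq):i\notin I\}\Big).$$
Assume (A0)–(A5). If $v$ is not proper, both values are 0. If $v$ is proper, then $\tau_b(v)>0$ iff some triple of $v$ points to the higher-keyed literal in a number of positions of parity $b$. So (A6) fails iff $\min(\tau_0,\tau_1)>0$ at some top cell. When (A6) holds, each proper $v$ has a unique $b$ with $\tau_b(v)>0$. We call it the *twist* of $v$.

For a cell $x$, put $\mathrm{match}(x)=0$ if $x$ is last and $\mathrm{par}(x)=0$. Otherwise put $\mathrm{match}(x)=\tau_{\mathrm{bit}(x)}(\mathrm{col}\,x)$. The GNN outputs the maximum of all violation features and of
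$$\max_{x\in A\text{ first}}\ \min_{\mathrm{row}(y)=x}\mathrm{match}(y).$$

**Invariance.** If some axiom fails, the first failure makes the GNN accept under every keying. If all axioms hold and some top cell is not proper, the GNN rejects under every keying.

In the remaining case, the GNN accepts iff the sum of the twists is odd. The twists depend on the keys only through which literal of each edge is higher. Reversing this choice at an edge $e$ changes their sum by $|\{(v,i):e_i(v)=e\}|$ modulo 2. That number is even, because $\sigma_i$ is an involution without fixed points that preserves $e_i$. So the GNN is key-invariant.

**Undefinability.** Let $\Gamma$ be a connected cubic bipartite graph with $n$ nodes. By König's theorem, it has a proper 3-edge-coloring. Use its nodes as the top cells of the $2^n\times n$ table. Let the side bit record the bipartition. Let $e_i(v)$ and $\sigma_i(v)$ be the edge and the neighbor of $v$ in color $i$.

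Give each edge $e$ two literals $e^0$ and $e^1$. Given $\chi:V(\Gamma)\to\{0,1\}$, give $v$ one triple for each $(b_1,b_2,b_3)$ of parity $\chi(v)$, pointing to the literals $e_i(v)^{b_i}$. Encode this structure as a graph $G_\chi$, with a private path for each function value and a distinguished hub adjacent to all elements.

All axioms hold in $G_\chi$. If each $e^1$ is the higher literal, the twist of $v$ is $\chi(v)$. So $G_\chi$ is accepted iff $\sum_v\chi(v)$ is odd.

The literals and triples, colored by their edges and owners, form the Cai–Fürer–Immerman graph of $(\Gamma,\chi)$. Fix $k$. If $\Gamma$ has large enough treewidth, Duplicator wins the bijective $k$-pebble game on the even and the odd version [9, 10]. A large hexagonal grid on the torus will do.

Each other node of $G_\chi$ is either independent of $\chi$ or a path node belonging to one triple. Extend Duplicator's bijections by the identity on the former, and by following the triple on the latter. Treat a pebble on such a path node as a pebble on its triple. Labels, equality and adjacency are determined by the roles of the nodes and the atomic type of the underlying literals and triples. So the extended strategy wins, and the accepted and the rejected graph agree on $C^k_{\infty\omega}$. ∎

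## D Proofs for Section 5

### D.1 Proofs of Proposition 5.1 and Theorem 5.2

*Proof of Proposition 5.1.* Write $x_v$ for the key of $v$, and consider
$$\sum_{h:T\to G^u}\ \prod_{(i,j)\in I}\big(x_{h(i)}-x_{h(j)}\big)^2,$$
where $h$ ranges over homomorphisms. Under every keying, this number is nonnegative, and it is positive iff $G^u$ matches the pattern.

Expand the product into a fixed linear combination of monomials $\prod_i x_{h(i)}^{\alpha_i}$. For each monomial, compute from the leaves of $T$ upward
$$A_i(v)=[\mathrm{lab}(v)=\mathrm{lab}(i)]\cdot x_v^{\alpha_i}\cdot\prod_{j\text{ child of }i}\ \sum_{w\sim v}A_j(w).$$
The label test is a polynomial in the label bits. For the root $i$ of $T$, the value $A_i(u)$ is the sum of the monomial over all $h$. ∎

At degree at most $\Delta$, a pattern may also demand that $h(i)$ have degree $k$. For this, multiply $A_i(v)$ by $\prod_{0\le j\le\Delta,\,j\ne k}(\deg v-j)^2$. The GNN remains key-invariant on all graphs.

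*Proof of Theorem 5.2.* We must show (3)⇒(2) and the last sentence. Let $r$ be a locality radius for $\mathcal Q$.

Associate a pattern with each $G^u$. Its tree consists of the non-backtracking walks from $u$ of length at most $r+2$. It has an inequality for each pair of walks with different endpoints. At each walk of length at most $r+1$, it demands the degree of the endpoint. Only finitely many patterns arise, and $G^u$ matches its own.

Suppose $H^v$ matches the pattern of $G^u$ by a map $h$. The inequalities and degree tests make $h$ bijective on the neighborhood of each walk of length at most $r+1$. So the image of $h$ contains all nodes within distance $r+2$ of $v$. By the inequalities, we can define $p(h(z))$ to be the endpoint of $z$. The map $p$ preserves labels, and it is bijective on the neighborhood of each node within distance $r+1$ of $v$.

Extend the restriction of $p$ to $H^v{\restriction}(r+1)$ to a covering, as in [28]. First add nodes until all fibers have the same size. Then, over each edge of $G$, complete the partial matching to a perfect matching. The resulting cover of $G$ has the same $r$-neighborhood of $v$ as $H$.

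Under (3), $G^u\in\mathcal Q$ therefore implies $H^v\in\mathcal Q$. So $\mathcal Q$ is the union of the patterns of its members. Adding the corresponding polynomials proves (2).

For the last sentence, note that $p$ is a homomorphism from $H^v{\restriction}r$ onto the nodes of $G^u{\restriction}r$. If the two graphs match the same patterns, such maps exist in both directions, so these neighborhoods are isomorphic. Hence every strongly local query is a Boolean combination of finitely many pattern queries. The step function evaluates this combination. ∎

### D.2 Proofs of Theorem 5.3 and Corollary 5.4

A *continuum* is a compact connected subset of a Euclidean space with more than one point. We use the following classical facts [15, 16].

- Every nonempty relatively open subset of a continuum contains a continuum.
- A product of $n$ continua has dimension at least $n$.
- A continuous map to $\mathbb R^d$ from a compact metric space of dimension greater than $d$ has a fiber that contains a continuum.

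Call a continuum $C\subseteq\mathbb R^P$ *mobile* if each of its points has pairwise distinct coordinates and no coordinate is constant on a subcontinuum. Subcontinua of mobile continua are mobile.

A mobile continuum has a point whose coordinates avoid any given finite set. Indeed, each condition $c_i\ne a$ defines a nonempty open subset, and we can pass to a subcontinuum inside it, one condition at a time. In particular, there are arbitrarily many points with pairwise disjoint sets of coordinates.

**Lemma D.1.** *Let $C\subseteq\mathbb R^P$ be mobile and let $f:\mathbb R^P\to\mathbb R^d$ be piecewise continuous. For some $1\le p\le d+1$, there is a mobile $C'\subseteq C^p$ on which $f(c^1)+\dots+f(c^p)$ is constant.*

*Proof.* By Lemma A.1, we may shrink $C$ so that $f$ is continuous on it. Choose subcontinua $C_1,\dots,C_{d+1}$ such that no real number occurs as a coordinate in two of them. By the facts above, their product contains a continuum on which $\sum_if(c^i)$ is constant.

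Take a minimal nonempty $I\subseteq\{1,\dots,d+1\}$ such that $\prod_{i\in I}C_i$ contains a continuum $C'$ on which $\sum_{i\in I}f(c^i)$ is constant. The points of $C'$ have distinct coordinates.

Suppose some coordinate of block $i$ is constant on a subcontinuum $C''$ of $C'$. Since $C_i$ is mobile, the projection of $C''$ to $C_i$ is a single point. Deleting block $i$ from $C''$ then contradicts the minimality of $I$. So $C'$ is mobile. ∎

*Proof of Theorem 5.3.* By locality, we may assume that $G$ and $H$ are connected. By Leighton's theorem [18], they have a common finite cover with a node over both $u$ and $v$. So it suffices to treat the case where $H^v$ covers $G^u$.

For each $a\in V(G)$, we construct functions $f_{a,t}:\mathbb R\to\mathbb R^{d_t}$, vectors $\mu_{a,t}$, and mobile continua $C_{a,t}$. Start with $f_{a,0}(x)=(\mathrm{lab}(a),x)$ and $C_{a,0}=[0,1]$.

Given stage $t<L$, apply Lemma D.1 to $C_{a,t}$ and the map $c\mapsto\sum_if_{a,t}(c_i)$, and call the result $C_{a,t+1}$. The average of $f_{a,t}$ over the coordinates is then the same vector $\mu_{a,t}$ at every point of $C_{a,t+1}$. The averages fixed at earlier stages are unchanged. Put
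$$f_{a,t+1}(x)=\mathrm{com}_{t+1}\Big(f_{a,t}(x),\ m\sum_{b\sim a}\mu_{b,t}\Big).$$

The number of coordinates of $C_{a,L}$ divides $m$. In $G[m]$ and in $H[m]$, fill each class of $m$ copies lying over $a$ with the coordinates of points of $C_{a,L}$. By mobility, we can make all keys within each graph distinct, while giving the two distinguished nodes the same key.

By induction on $t$, a node over $a$ with key $x$ has $h_t=f_{a,t}(x)$ in either graph. So the two verdicts agree.

For the variant in Section 6.3, give $\mathrm{com}_{t+1}$ the additional argument $qm\sum_{b\in V(G)}\mu_{b,t}$. This is the global sum in both graphs. ∎

*Proof of Corollary 5.4.* By Theorem 5.3 and invariance under blow-ups, $\mathcal Q$ is CR-invariant. It is also strongly local. Every such query is expressed by a key-oblivious LocalSum GNN [26, §3.1]. ∎
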